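\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\h}{{\mathbb H}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\per}{{\mathrm{per}}}
\newcommand{\Gm}{{\Gamma}}
\newcommand{\lm}{{\lambda}}
\newcommand{\te}{{\theta}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ph}{{\varphi}}
\let\Im\undefined
\DeclareMathOperator{\Im}{Im}

\begin{document}
\title[AC spectrum on trees of finite cone type: a short proof]{A short proof of absolutely continuous spectrum for random operators on trees of finite cone type}
\author{Claude}
\date{Autonomous unpublished manuscript}

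\begin{abstract}
Keller, Lenz and Warzel showed that the absolutely continuous spectrum of Laplace type operators on trees of finite cone type survives weak random potentials and hopping terms, and that it stays pure. We give a short proof of their theorem. It replaces the hyperbolic distance between the perturbed and the unperturbed Green function by a complex coordinate. One step of the recursion and one convexity inequality then bound all moments, with the optimal dependence on the coupling constant.
\end{abstract}

\maketitle

\section{Introduction and main results}

We consider weakly disordered operators on trees and ask whether their spectrum remains absolutely continuous. For regular trees this was settled by Klein \cite{Kl}, and other methods were found by Aizenman, Sims and Warzel \cite{ASW} and by Froese, Hasler and Spitzer \cite{FHS}. Keller, Lenz and Warzel \cite{KLW2} extended the result to trees of finite cone type. They allow random hopping terms, singular distributions and dependence along the branches. Their proof expands the Green function over two spheres and averages over permutations. It then establishes a uniform contraction by an analysis of three cases and concludes with the Perron--Frobenius theorem. This scheme was taken up in \cite{Ke2,AISW}. For tree-strips of finite cone type see \cite{Sa}.

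Simpler arguments have since been found for models with a single type of vertex. Arras and Bordenave \cite{AB} streamlined the contraction method for Galton--Watson trees. Recently, Jak\v{s}i\'c and Last \cite{JL} gave a short proof for regular trees by simplifying an argument of Drogin and Smart \cite{DS}. They show that the Green function converges in probability and deduce purity from a zero-one law and a structure theorem for Anderson type operators. This last step requires independent potentials with absolutely continuous distribution.

Here we give a short proof of the full result of \cite{KLW2}. Its core consists of Lemma~\ref{l:step}, Lemma~\ref{l:convex} and Proposition~\ref{p:moment}. It involves no second sphere, no permutations, no contraction coefficients and no Perron--Frobenius theory. It also does without the subsequences, the zero-one law and the structure theorem of \cite{JL}. The ideas we take from earlier work are listed in Section~\ref{s:strategy}.

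\subsection{The model}
Let $\A$ be a finite set of \emph{labels} and $M:\A\times\A\to\N_0$ a \emph{substitution matrix}. A labeled tree $\T$ with root $o$ and vertex set $V$ is \emph{generated} by $M$ if all labels occur and every vertex of label $k$ has exactly $M_{k,l}$ forward neighbors of label $l$. We write $S_x$ for the set of forward neighbors of $x$ and $\T_x$ for the forward tree of $x$, which includes $x$. The hypotheses of \cite{KLW2} on $M$ are the following.
\begin{itemize}
\item[(M0)] If $\#\A=1$, then $M\ge2$.
\item[(M1)] The diagonal entries of $M$ are positive.
\item[(M2)] $M$ is irreducible.
\end{itemize}

Let $v^{\per}:V\to\R$ depend only on the label, and let $v_x,\te_x$, $x\in V$, be random variables with values in $(-1,1)$. For $\lm\ge0$ the edge from $x$ to $y\in S_x$ gets the weight $t(x,y)=t(y,x)=t_y:=1+\lm\te_y$. We define operators on $\ell^2(V)$ by
\begin{align*}
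(H^{\lm}\ph)(x)=\sum_{y\sim x}t(x,y)\ph(y)+\big(v^{\per}(x)+\lm v_x\big)\ph(x),\qquad T=H^0 .
\end{align*}
The disorder is subject to two conditions.
\begin{itemize}
\item[(P1)] If $\T_x$ and $\T_y$ are disjoint, the restrictions of $(v,\te)$ to them are independent.
\item[(P2)] If $x$ and $y$ have the same label, the restrictions of $(v,\te)$ to $\T_x$ and $\T_y$ have the same law, the trees being identified by a label preserving isomorphism.
\end{itemize}
In \cite{KLW2} condition (P1) is worded in terms of the variables at $x$ and $y$. We have stated it in the sense in which it is used there, namely to make the Green functions of disjoint forward trees independent.

\subsection{Main results}
We prove the following statement, which is \cite[Theorem~1]{KLW2}.

\begin{thm}\label{t:main}
Assume $\mathrm{(M0)}$, $\mathrm{(M1)}$ and $\mathrm{(M2)}$. There is a finite set $\Sigma_0\subset\sigma(T)$ with the following property. To each compact $I\subset\sigma(T)\setminus\Sigma_0$ corresponds a $\lm_0>0$ such that, whenever $\lm\in[0,\lm_0)$ and $(v,\te)$ satisfies $\mathrm{(P1)}$ and $\mathrm{(P2)}$, the spectrum of $H^\lm$ almost surely contains $I$ and is purely absolutely continuous there.
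\end{thm}

Section~\ref{s:green} contains a more general statement, Theorem~\ref{t:green}, which also covers \cite[Theorem~2]{KLW2}. The three steps of the argument occupy Sections~\ref{s:step}, \ref{s:convex} and~\ref{s:moment}. Both theorems are deduced in Section~\ref{s:proofs}.

\section{The Green function at low disorder}\label{s:green}

\subsection{Basic properties}
For $z$ in the upper half plane $\h$ let $G_x(z,H^\lm)=\langle\delta_x,(H^\lm-z)^{-1}\delta_x\rangle$. This is the Borel transform of the spectral measure $\mu_x$ of $\delta_x$. The \emph{truncated Green function} $\Gm_x(z,H^\lm)$ is defined in the same way from the restriction of $H^\lm$ to $\T_x$. Both take values in $\h$ and are bounded by $1/\Im z$, and $G_o=\Gm_o$. The resolvent identity gives the familiar recursion
\begin{align}\label{e:rec}\tag{$\clubsuit$}
-\frac1{\Gm_x}=z-v^{\per}(x)-\lm v_x+\sum_{y\in S_x}t_y^2\,\Gm_y ,
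\end{align}
as well as
\begin{align}\label{e:G}\tag{$\spadesuit$}
G_y=\Gm_y+t_y^2\,\Gm_y^2\,G_x\qquad\text{and}\qquad \frac1{|G_x|}\ge t_y^2\Im\Gm_y,\qquad y\in S_x .
\end{align}
For the inequality, note that $-1/G_x$ is the right hand side of \eqref{e:rec} plus, if $x\ne o$, a term with non-negative imaginary part coming from the predecessor of $x$.

Let $\Sigma$ be the largest open subset of $\R$ such that all $\Gm_x(\cdot,T)$ extend to continuous maps $\h\cup\Sigma\to\h$. The next fact concerns only the unperturbed operator. It is known from \cite{Ke1,KLW1} and is quoted in \cite{KLW2}. For completeness we prove it in Section~\ref{s:proofs}.

\begin{prop}\label{p:T}
Under the assumptions of Theorem~\ref{t:main}, the set $\sigma(T)\setminus\Sigma$ is finite.
\end{prop}

\subsection{A stability result}
Call a vertex \emph{good} if it has at least two forward neighbors and shares its label with one of them. All we need to know about the tree is:
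\begin{itemize}
\item[(G)] Every forward tree contains a good vertex.
\end{itemize}
Being good depends only on the label. So under (G) a good vertex is reached from any vertex in fewer than $\#\A$ forward steps. Under (M0), (M1) and (M2) every vertex is good.

\begin{thm}\label{t:green}
Let $\T$ be generated by a substitution matrix and satisfy $\mathrm{(G)}$. Let $I\subset\Sigma$ be compact and $p>1$. Then there are $\lm_0>0$ and constants $C_x$, $x\in V$, such that
\begin{align*}
\sup_{z\in I+i(0,1]}\EE\big(|G_x(z,H^\lm)-G_x(z,T)|^p\big)\le C_x\lm^p
\end{align*}
whenever $\lm\in[0,\lm_0)$ and $(v,\te)$ satisfies $\mathrm{(P1)}$ and $\mathrm{(P2)}$. Moreover, the spectrum of $H^\lm$ then almost surely contains $I$ and is purely absolutely continuous there.
\end{thm}

\begin{Remark}
(a) A constant potential shows that the order $\lm^p$ is optimal. The threshold $\lm_0$ can be taken independent of $p$, see the remark in Section~\ref{s:moment}.

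(b) In \cite[Theorem~2]{KLW2} the forward trees from some sphere on are generated by matrices satisfying (M0), (M2) and the following condition (M1$^*$): for each $k$ there is $k'$ with $M_{k,k'}\ge1$ such that $M_{k,l}\ge1$ implies $M_{k',l}\ge1$. These trees are covered by Theorem~\ref{t:green}. Indeed, $l=k'$ gives $M_{k',k'}\ge1$, so by (M0) and (M2) the vertices of label $k'$ are good and can be reached from every label. Use disjoint label sets for the forward trees starting in that sphere, and give each of the finitely many earlier vertices a label of its own. Then $\T$ is generated by a single matrix and (P2) remains true. Condition (G) holds unless some $S_x$ is empty. In that case $\Gm_x(z,T)=(v^{\per}(x)-z)^{-1}$, so $\Sigma=\emptyset$ and there is nothing to prove.
\end{Remark}

\subsection{Strategy of the proof}\label{s:strategy}
Write $g_x=\Gm_x(z,H^\lm)$ and $h_x=\Gm_x(z,T)$. We study the complex random variables
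\begin{align*}
\xi_x=\frac{g_x-h_x}{\sqrt{\Im g_x\Im h_x}} .
\end{align*}
Up to a small error, the recursion says that $\xi_x$ arises from the $\xi_y$, $y\in S_x$, by forming a kind of average and rotating it by an angle bounded away from zero. Look at a good vertex $x$ where the $L^r$ norm of $\xi_x$ is almost maximal. There the averaging loses almost nothing, so by uniform convexity the $\xi_y$ almost coincide. Being independent, they are close to one constant. One of them has the law of $\xi_x$, so $\xi_x$ is close to this constant as well. Thus the rotation hardly moves $\xi_x$, and $\xi_x$ must be small.

Several ingredients come from earlier work. The quantity $|\xi_x|^2$ is the hyperbolic semi-metric of \cite{FHS,KLW2}, and the one step formulas of \cite{KLW2,AB} correspond to the squared modulus of our average. The rotation underlies the third case of the contraction estimate in \cite[Section~4]{KLW2}. That near equality in a convexity inequality suppresses the fluctuations of independent branches goes back to \cite{ASW}. The plan of proving concentration first and then locating it by the recursion is that of \cite{DS,JL}. What we add is the use of $\xi_x$ itself together with Lemma~\ref{l:convex}, which controls modulus and phase at once. The remaining estimates are then triangle inequalities in $L^r$.

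\section{The one step expansion}\label{s:step}

From now on $\T$ is as in Theorem~\ref{t:green}, the set $I\subset\Sigma$ is compact, $z\in I+i(0,1]$ and $\lm\in[0,1/2]$. The letter $C$ denotes constants which may change from line to line. They depend only on $T$, $I$ and, from Section~\ref{s:moment} on, the exponent $r$. Define the non-random \emph{weights}
\begin{align*}
p_y=\frac{\Im h_y}{\sum_{w\in S_x}\Im h_w},\qquad y\in S_x .
\end{align*}
As there are finitely many labels, all $h_x$ lie in one compact subset of $\h$. Hence there is $c\in(0,1)$ such that $p_y\ge c$ and $\Im h_x\ge c|h_x|$ for all vertices and all $z$.

Since $|g_x-\bar h_x|\ge\Im h_x$, we have $1+|g_x|\le C|g_x-\bar h_x|$. Together with $|g_x-\bar h_x|^2=(4+|\xi_x|^2)\Im g_x\Im h_x$ this gives
\begin{align}\label{e:size}\tag{$\diamondsuit$}
\frac{1+|g_x|}{\sqrt{\Im g_x}}\le C(1+|\xi_x|).
\end{align}

\begin{lemma}[One step expansion]\label{l:step}
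For every $x\in V$ we can write
\begin{align*}
u_x\xi_x=X_x+R_x,\qquad X_x=\sum_{y\in S_x}p_yb_y\xi_y ,
\end{align*}
with random variables $u_x,R_x\in\C$ and $b_y\ge0$ such that
\begin{align*}
|u_x|=1,\qquad |u_x-1|\ge c,\qquad \sum_{y\in S_x}p_yb_y^2\le1,\qquad |R_x|\le C\lm\sum_{y\in S_x}(1+|\xi_y|).
\end{align*}
\end{lemma}

\begin{proof}
Put $A=-1/g_x$ and $B=-1/h_x$. Then $\Im A=\Im g_x/|g_x|^2$, and likewise for $B$, so
\begin{align*}
\frac{A-B}{\sqrt{\Im A\Im B}}=u_x\xi_x,\qquad u_x:=\frac{|g_xh_x|}{g_xh_x}.
\end{align*}
As $\bar g_x$ lies in the lower half plane, $|u_x-1|=\big|\bar g_x/|g_x|-h_x/|h_x|\big|\ge\Im h_x/|h_x|\ge c$. On the other hand, \eqref{e:rec} yields
\begin{align*}
A-B=\sum_{y\in S_x}t_y(g_y-h_y)+\lm\Big(\sum_{y\in S_x}\te_y(t_yg_y+h_y)-v_x\Big).
\end{align*}
Divide by $\sqrt{\Im A\Im B}$ and call the two terms on the right $X_x$ and $R_x$. Then $X_x$ has the stated form, where $b_y\ge0$ is given by
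\begin{align*}
p_yb_y^2=\frac{t_y^2\Im g_y}{\Im A}\cdot\frac{\sum_{w\in S_x}\Im h_w}{\Im B}.
\end{align*}
By \eqref{e:rec} we have $\Im A\ge\sum_y t_y^2\Im g_y$ and $\Im B\ge\sum_y\Im h_y$. This shows $\sum_y p_yb_y^2\le1$. It also shows $|R_x|\le C\lm\sum_y(1+|g_y|)/\sqrt{\Im g_y}$, and we conclude by \eqref{e:size}.
\end{proof}

\section{The uniform convexity estimate}\label{s:convex}

The next lemma is an inequality of Clarkson type for finitely many complex numbers. Its constant does not depend on the $b_y$, so we never need to know their size.

\begin{lemma}[Uniform convexity]\label{l:convex}
Let $r\ge4$. Let $\xi_y\in\C$, $p_y\ge c$ and $b_y\ge0$ satisfy $\sum_y p_y=1$ and $\sum_y p_yb_y^2\le1$. Then $X=\sum_y p_yb_y\xi_y$ obeys
\begin{align*}
(c/3)^r\max_y|\xi_y-X|^r\le\sum_y p_y|\xi_y|^r-|X|^r .
\end{align*}
\end{lemma}

\begin{proof}
Define $d\ge0$ by $d^2=\max_y\big||\xi_y|^2-|X|^2\big|$. Expanding the squares, we find
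\begin{align}\label{e:squares}\tag{$*$}
0\le\sum_y p_y|\xi_y-b_yX|^2\le\sum_y p_y\big(|\xi_y|^2-|X|^2\big)\le d^2 .
\end{align}
Thus $|\xi_y-b_yX|\le d/\sqrt c$. Moreover $\big||\xi_y|-|X|\big|\le d$. Since $b_y\ge0$, these two bounds give $|b_yX-X|=\big||b_yX|-|X|\big|\le d/\sqrt c+d$. Hence
\begin{align*}
|\xi_y-X|\le3d/\sqrt c .
\end{align*}
Let $m=r/2\ge2$. For $\alpha,\beta,s\ge0$ we have $|s^{m-1}-\beta^{m-1}|\ge|s-\beta|^{m-1}$, and integrating over $s$ between $\beta$ and $\alpha$ gives
\begin{align*}
\alpha^m-\beta^m\ge m\beta^{m-1}(\alpha-\beta)+|\alpha-\beta|^m .
\end{align*}
Take $\alpha=|\xi_y|^2$, $\beta=|X|^2$ and sum with the weights $p_y$. The linear terms have a non-negative sum by \eqref{e:squares}, so $\sum_y p_y|\xi_y|^r-|X|^r\ge c\,d^r$. The lemma follows, as $c^{1+r/2}\ge c^r$.
\end{proof}

\section{A moment inequality}\label{s:moment}

\begin{prop}\label{p:moment}
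Let $r\ge4$. There are $\lm_0>0$ and $C$ such that $\EE(|\xi_x|^r)^{1/r}\le C\lm$ for all $x\in V$, $z\in I+i(0,1]$, $\lm\in[0,\lm_0)$ and all $(v,\te)$ satisfying $\mathrm{(P1)}$ and $\mathrm{(P2)}$.
\end{prop}

\begin{proof}
Fix $z$ and write $\|\cdot\|$ for the $L^r$ norm of a random variable. Each $\xi_x$ is bounded: we have $|g_x|\le1/\Im z$, and \eqref{e:rec} shows that $1/g_x$ is bounded and $\Im g_x\ge|g_x|^2\Im z$. By (P2) the law of $\xi_x$ depends only on the label of $x$. With Lemma~\ref{l:step} we therefore get
\begin{align*}
N:=\max_{x\in V}\|\xi_x\|<\infty\qquad\text{and}\qquad\rho:=\sup_{x\in V}\|R_x\|\le C\lm(1+N).
\end{align*}
It suffices to prove $N\le C\rho$, since $N\le C\lm(1+N)$ implies $N\le2C\lm$ for $\lm\le1/(2C)$. We may assume $\rho<N$. Then $\eps:=(N^{r-1}\rho)^{1/r}$ satisfies $\rho\le\eps$.

\emph{Step 1: A good vertex at which the forward neighbors almost agree.}
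Let $D_x=N^r-\|\xi_x\|^r\ge0$. Lemma~\ref{l:step} gives $\|X_x\|\ge\|\xi_x\|-\rho$, so $\|X_x\|^r\ge\|\xi_x\|^r-r\eps^r$ by convexity of $s\mapsto s^r$. Taking expectations in Lemma~\ref{l:convex}, we obtain for every $x\in V$
\begin{align}\label{e:deficit}\tag{$\heartsuit$}
(c/3)^r\max_{y\in S_x}\|\xi_y-X_x\|^r+\sum_{y\in S_x}p_yD_y\le D_x+r\eps^r .
\end{align}
In particular $D_y\le(D_x+r\eps^r)/c$ for $y\in S_x$. Start at a vertex where $D$ vanishes and move in fewer than $\#\A$ forward steps to a good vertex $x$. (For Theorem~\ref{t:main} no step is needed.) At this vertex, \eqref{e:deficit} gives
\begin{align*}
D_x\le C\eps^r\qquad\text{and}\qquad\|\xi_y-X_x\|\le C\eps\quad\text{for all }y\in S_x .
\end{align*}

\emph{Step 2: Independence.}
Choose distinct $y,y'\in S_x$ such that $y$ has the label of $x$, and put $a=\EE(\xi_{y'})$. The variables $\xi_x$ and $\xi_y$ have the same law by (P2), while $\xi_y$ and $\xi_{y'}$ are independent by (P1). Jensen's inequality for the average over $\xi_{y'}$ gives
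\begin{align*}
\|\xi_x-a\|=\|\xi_y-a\|\le\|\xi_y-\xi_{y'}\|\le C\eps .
\end{align*}
Consequently $\|\xi_x-X_x\|\le\|\xi_x-a\|+\|a-\xi_y\|+\|\xi_y-X_x\|\le C\eps$.

\emph{Step 3: Rotation.}
By Lemma~\ref{l:step},
\begin{align*}
c\|\xi_x\|\le\|u_x\xi_x-\xi_x\|\le\|X_x-\xi_x\|+\rho\le C\eps .
\end{align*}
Hence $N^r=\|\xi_x\|^r+D_x\le C\eps^r=CN^{r-1}\rho$, that is, $N\le C\rho$.
\end{proof}

\begin{Remark}
Although this is not needed below, one $\lm_0$ serves for all $r$. Write $N_r$ for $N$ and let $K=\max_x\#S_x$. In this remark $C$ does not depend on $r$. If $\#S_x\ge2$, let $U\ge W$ be the two largest of the $|\xi_y|$, $y\in S_x$. Lemma~\ref{l:step} and \eqref{e:squares} give
\begin{align*}
|\xi_x|\le(\sqrt{1-c}+C\lm)\,U+W+C\lm .
\end{align*}
Here $\EE(U^{2r})\le KN_{2r}^{2r}$, and $\EE(W^{2r})\le\sum_{y\ne y'}\EE(|\xi_y\xi_{y'}|^r)\le K^2N_r^{2r}$ by (P1). If $S_x=\{y\}$, then $|\xi_x|\le(1+C\lm)|\xi_y|+C\lm$, and by (G) this happens fewer than $\#\A$ times in a row. Therefore
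\begin{align*}
N_{2r}\le(\sqrt{1-c}+C\lm)K^{1/(2r)}N_{2r}+C(N_r+\lm).
\end{align*}
Fix $r_0\ge4$ with $\sqrt{1-c}\,K^{1/(2r_0)}<1$. Choose $\lm_0$ so small that the proposition holds for $r_0$ and $(\sqrt{1-c}+C\lm_0)K^{1/(2r_0)}<1$. By induction $N_r\le C_r\lm$ for $\lm<\lm_0$ and all $r=2^nr_0$, hence for all $r$.
\end{Remark}

\section{Proof of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:green}]
Fix $x\in V$ and $y\in S_x$. From \eqref{e:G} and \eqref{e:size} we get $|G_x(z,T)|\le C$ and
\begin{align}\label{e:bounds}\tag{$**$}
|G_x(z,H^\lm)|\le C(1+|\xi_y|)^2,\qquad\frac1{\Im G_o(z,H^\lm)}\le C(1+|\xi_o|)^2 .
\end{align}
Let $w$ run through the path from $o$ to $x$ and put $Y=\lm+\sum_w|\xi_w|$. By \eqref{e:G}, $G_x(z,H^\lm)$ is a fixed polynomial in the variables $(g_w,t_w)$, and its value at $(h_w,1)$ is $G_x(z,T)$. We claim that
\begin{align*}
|G_x(z,H^\lm)-G_x(z,T)|\le C_x(1+|\xi_y|)^2\,Y .
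\end{align*}
For $Y>1$ this follows from \eqref{e:bounds}. For $Y\le1$, inequality \eqref{e:size} gives $|g_w|\le C$ and hence $|g_w-h_w|\le C|\xi_w|$, and polynomials are Lipschitz on bounded sets. The moment estimate now follows from the Cauchy--Schwarz inequality and Proposition~\ref{p:moment} with $r=4p$.

For the spectral statement we use the standard argument, cf.\ \cite[Theorem~4.1]{Kl}. Choose an open set $J\supset I$ with compact closure in $\Sigma$, and apply Proposition~\ref{p:moment} to this closure with $r=4$. By \eqref{e:bounds}, Fubini's theorem and Fatou's lemma, we have almost surely, for all $x\in V$,
\begin{align*}
\liminf_{\eta\downarrow0}\int_J\Big(|G_x(E+i\eta,H^\lm)|^2+\frac1{\Im G_o(E+i\eta,H^\lm)}\Big)dE<\infty .
\end{align*}
The measures $\pi^{-1}\Im G_x(E+i\eta,H^\lm)\,dE$ converge weakly to $\mu_x$. So the functional $f\mapsto\int f\,d\mu_x$ on $C_c(J)$ is bounded in the norm of $L^2(J,dE)$, and every $\mu_x$ is absolutely continuous on $J$. Since the $\delta_x$ form a basis, $H^\lm$ has no singular spectrum in $J$. Finally, $\pi^{-1}\Im G_o(E+i\eta,H^\lm)$ converges almost everywhere to the density of $\mu_o$. By Fatou's lemma this density is positive almost everywhere in $J$, so $J\subset\sigma(H^\lm)$.
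\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:T}]
Write $h_j$ and $v^{\per}_j$ for $\Gm_x(\cdot,T)$ and $v^{\per}(x)$ at a vertex of label $j$. By \eqref{e:rec},
\begin{align*}
1+h_j\Big(z-v^{\per}_j+\sum_{k\in\A}M_{j,k}h_k\Big)=0,\qquad j\in\A .
\end{align*}
As in \cite[Section~6]{ABS}, we use the following fact \cite[Proposition~VIII.5.3]{La}: if $n$ polynomials in $n$ variables over a field $F$ have a common zero in an extension field at which their Jacobian determinant is non-zero, then the coordinates of this zero are algebraic over $F$. We take $F=\C(z)$ inside the field of meromorphic functions on $\h$. The Jacobian matrix of our system is $z\,\mathrm{Id}+O(1)$ as $z\to i\infty$, so the $h_j$ are algebraic functions. In particular they continue analytically across $\R$ outside a finite set.

Let $J$ be one of the finitely many remaining open intervals. On $J$ each $\Im h_j=(h_j-\bar h_j)/2i$ is non-negative, real analytic and algebraic. Thus it vanishes identically or has finitely many zeros. The system shows that $h_j\ne0$ and $\Im h_j=|h_j|^2\sum_kM_{j,k}\Im h_k$ on $J$, so by (M2) all $\Im h_j$ have the same zeros. Therefore either $J\setminus\Sigma$ is finite or all $h_j$ are real on $J$. In the second case, \eqref{e:G} shows that every $G_x(\cdot,T)$ extends continuously to $J$ with real values. Then all spectral measures of $T$ vanish on $J$, and $J\cap\sigma(T)=\emptyset$.
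\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The set $\Sigma_0=\sigma(T)\setminus\Sigma$ is finite by Proposition~\ref{p:T}. Every vertex is good, so Theorem~\ref{t:green} applies to each compact $I\subset\sigma(T)\setminus\Sigma_0$.
\end{proof}

\end{document}
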